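\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\spn}{span}
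\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title{On matrix completion and C*-nuclearity of quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the operator systems in $M_n$ for which the operator-valued positive completion problem has a positive solution. They are exactly the iterated clique sums of block Toeplitz systems, and it suffices to test the problem with entries in $M_3$. Thus the chordal completion theorem and the Fej\'er--Riesz theorem together account for every example. We also classify the C*-nuclear systems among those for which the scalar problem has a positive solution. Here exactly one further kind of summand appears, the annihilator of a Hermitian form of Lorentzian signature.
\end{abstract}

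\maketitle

\section{Introduction}

There are two classical situations in which a partly known matrix has a positive definite completion as soon as the obvious necessary conditions hold. In the first, the known entries are indexed by the edges of a chordal graph. This is the theorem of Grone, Johnson, S\'a and Wolkowicz \cite{GJSW}, extended to operator entries in \cite{PPS} and to entries in a C*-algebra in \cite{PR}. In the second, one knows the sum along each diagonal. These sums are the coefficients of a trigonometric polynomial, and the completion theorem is the Fej\'er--Riesz theorem, extended to operators by Rosenblum \cite{Ros}. We show that, up to gluing and change of basis, there is no third situation.

The general problem is posed for a \emph{quantum graph}, that is, a self-adjoint subspace $\cS\subseteq M_n$ containing a positive definite matrix (compare \cite{DSW}). The known part of $a\in M_n(\cA)$ is its pairing with $\cS$. A \emph{clique} is a subspace $C\subseteq\C^n$ such that $\cS$ contains every matrix supported on $C$. We say that $\cS$ has the \emph{$\cA$-completion property} if $a$ has a positive definite completion whenever its compression to every clique is positive definite. For the operator system $\cS_G$ of a graph $G$ this is the usual problem.

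A \emph{Toeplitz system} consists, in a suitable basis, of all block matrices of a given format whose (rectangular) blocks are Toeplitz. Blocks of size one give the full matrix algebras. The \emph{order} $\ord(\cS)$ is the largest rank of an extreme ray of the positive cone of $\cS$, and $\cS^{(k)}=\cS\otimes M_k$. Our main result is the following.

\begin{introthm}\label{thm:A}
For a quantum graph $\cS$ the following are equivalent.
\begin{enumerate}
\item $\cS$ has the $\cA$-completion property for every unital C*-algebra $\cA$.
\item $\cS$ has the $M_3$-completion property.
\item $\ord(\cS^{(k)})=1$ for every $k$.
\item $\cS$ is an iterated clique sum of Toeplitz systems.
\end{enumerate}
In (2), $M_3$ cannot be replaced by $M_2$.
\end{introthm}

Completion problems are tied to the tensor theory of operator systems \cite{KPTT}. An operator system is \emph{C*-nuclear} if its minimal and maximal tensor products with each C*-algebra agree. Chordal graphs give C*-nuclear systems \cite{KPTT}, and Dor-On and Russell \cite{DR} recently proved that $\cS_G$ is C*-nuclear precisely when $G$ is 2-chordal. In particular, for graphs the scalar completion property implies both the operator-valued one and C*-nuclearity. For quantum graphs both implications fail, and we determine exactly when. A \emph{Lorentzian quadric} is a system $\{P:\tr(BP)=0\}$, where $B=B^*$ has one positive and at least two negative eigenvalues.

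\begin{introthm}\label{thm:B}
A quantum graph is C*-nuclear and has the scalar completion property if and only if it is an iterated clique sum of Toeplitz systems and Lorentzian quadrics.
\end{introthm}

Theorem \ref{thm:A} contains a converse to the matrix Fej\'er--Riesz theorem.

\begin{introthm}\label{thm:C}
Let $\Omega$ be a compact Hausdorff space and let $E\subseteq C(\Omega)$ be a subspace of finite dimension $n\ge2$ with no common zero, in which no two nonzero functions have product zero. Suppose that every positive definite function $\Omega\to M_3$ with entries in $\spn\{\bar fg:f,g\in E\}$ equals $G^*G$ for some rectangular matrix $G$ over $E$. Then $E=h\cdot\spn\{1,\zeta,\dots,\zeta^{n-1}\}$, where $h\in C(\Omega)$ has no zeros and $\zeta$ maps $\Omega$ continuously onto the unit circle.
\end{introthm}

The sufficiency of our conditions follows from familiar arguments. For necessity we follow the plan of \cite{DR}: prove permanence properties, then exclude a short list of forbidden systems. Vertex deletion is replaced by passing to faces and limits, and the list is as follows.

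\begin{introthm}\label{thm:D}
The systems $\Sym_3=\{P\in M_3:P=P^t\}$ and $\cF=\{P\in M_3:P_{01}=P_{10},\ P_{02}=P_{20}\}$ are not C*-nuclear and do not have the $M_3$-completion property.
\end{introthm}

No combinatorial structure theorem is available for quantum graphs, so we have to produce one. Theorem \ref{thm:D} forces the variety of rank one elements of $\cS$ to be, at each smooth point, tangent to a complex subspace up to at most one real direction. We project from such a point, apply induction to the image, and show that this tangency condition lets us lift a summand of the image back to $\cS$.

The closest earlier work concerns real quadratic forms. Blekherman, Smith and Velasco \cite{BSmV} and Blekherman, Sinn and Velasco \cite{BSiV} showed that the totally real varieties on which every nonnegative quadratic form is a sum of squares are the 2-regular ones. By \cite{EGHP} these are linear joins of varieties of minimal degree. Their results overlap with Theorem \ref{thm:A} when $\cS$ consists of symmetric matrices, but they do not treat Hermitian spaces or C*-nuclearity. We do not use them, although projecting from a point and the perturbation argument of Lemma \ref{lem:tangent} are ideas from that subject which go back to Bertini and Hilbert. Hildebrand \cite{Hil} studied spectrahedral cones of order one, and his intertwinings are a form of our clique sums. Tensor products of Toeplitz systems are studied in \cite{Far}. Theorem \ref{thm:lorentz} is a relative of the C*-nuclearity of the Cuntz operator system \cite{PZ}.

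We do not classify all C*-nuclear quantum graphs. The $4$-cycle is C*-nuclear and has order two, so Theorem \ref{thm:B} does not contain the theorem of \cite{DR}. The classification in order two and higher is left open here.

Section \ref{sec:prelim} contains the definitions and Section \ref{sec:perm} the permanence properties. Section \ref{sec:suff} solves the completion problems for Toeplitz systems and Lorentzian quadrics. Theorem \ref{thm:D} is proved in Section \ref{sec:fail}, and Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} in Section \ref{sec:class}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $V$ is a finite-dimensional Hilbert space, $\cA$ is a unital C*-algebra, and $a>0$ means that $a$ is positive and invertible. We write $xy^*$ for the operator $w\mapsto\langle w,y\rangle x$. For a subspace $W\subseteq V$ we put $B(W)=\spn\{xy^*:x,y\in W\}$.

A \emph{quantum graph on $V$} is a self-adjoint subspace $\cS\subseteq B(V)$ containing some $Z>0$. If $g$ is invertible, then $g\cS g^*$ is \emph{congruent} to $\cS$. All notions below are invariant under congruence, and every quantum graph is congruent to a unital one. Put
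\[
X(\cS)=\{x\in V:xx^*\in\cS\},\qquad \cS^\perp=\{b\in B(V):\tr(bP)=0\text{ for all }P\in\cS\}.
\]
A subspace $C$ is a \emph{clique} if $B(C)\subseteq\cS$, or equivalently, by polarization, if $C\subseteq X(\cS)$. If $\cS\cap B(W)$ is a quantum graph on $W$, we call it a \emph{face} of $\cS$. The \emph{blow-up} $\cS^{(k)}=\cS\otimes M_k$ is a quantum graph on $V\otimes\C^k$, and $\cS^{(j)}$ is a face of it for $j\le k$. We have $\ord(\cS)=1$ exactly when each positive element of $\cS$ is a sum of operators $xx^*$ with $x\in X(\cS)$. Such sums always form a closed cone, because that cone is generated by a compact set of operators of trace one.

Let $a\in B(V)\otimes\cA$ be self-adjoint. A \emph{completion of $a$ over $\cA$} is a self-adjoint element of $a+\cS^\perp\otimes\cA$. All completions have the same compression to a clique. We call $a$ \emph{partially positive} if these compressions are all positive definite.

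\begin{problem}\label{prob:abs}
Does every partially positive $a\in B(V)\otimes\cA$ have a positive definite completion over $\cA$?
\end{problem}

The $\cA$-completion property means that the answer is yes. For matrix entries it is dual to a statement about order, as in \cite{AHMR}.

\begin{lemma}\label{lem:order}
$\cS$ has the $M_k$-completion property if and only if $\ord(\cS^{(k)})=1$.
\end{lemma}

\begin{proof}
A vector $w=\sum w_i\otimes e_i$ lies in $X(\cS^{(k)})$ if and only if the $w_i$ span a clique. So $a$ is partially positive if and only if $\tr(aww^*)>0$ for all nonzero $w\in X(\cS^{(k)})$. By the separation theorem, $a$ has a positive definite completion if and only if $\tr(aP)>0$ for all nonzero positive $P\in\cS^{(k)}$. Two closed cones of positive matrices admit the same strictly positive functionals if and only if they are equal.
\end{proof}

The relative problem of \cite{DR} also makes sense for quantum graphs.

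\begin{problem}\label{prob:rel}
Suppose that $\cA\subseteq B(\cH)$ and that $a\in B(V)\otimes\cA$ has a positive definite completion over $B(\cH)$. Does it have one over $\cA$?
\end{problem}

We use the result of \cite[Section 3]{AKRS} that an operator system $\cS$ is C*-nuclear if and only if its inclusion in the universal C*-algebra $C^*_u(\cS)$ is a point-norm limit of unital completely positive maps factoring through matrix algebras. For graphs the next lemma is \cite[Theorem 3.10]{AKRS}.

\begin{lemma}\label{lem:rel}
$\cS$ is C*-nuclear if and only if Problem \ref{prob:rel} has a positive solution for all $\cA\subseteq B(\cH)$.
\end{lemma}

\begin{proof}
We may assume $1\in\cS\subseteq M_n$. The transpose $\cS^t$ is the opposite operator system, so it is C*-nuclear exactly when $\cS$ is. Every self-adjoint map $\cS^t\to\cA$ has the form $\varphi_a(P)=\sum P_{ij}a_{ij}$, and it determines $a$ modulo $\cS^\perp\otimes\cA$. By the theorems of Choi and Arveson, $\varphi_a$ is completely positive if and only if $a$ has a positive semidefinite completion over $B(\cH)$. It extends to a completely positive map $M_n\to\cA$ if and only if $a$ has such a completion over $\cA$.

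Replacing $a$ by $a\pm\varepsilon$, we see that Problem \ref{prob:rel} always has a positive solution if and only if every completely positive map from $\cS^t$ to a unital C*-algebra is a limit of maps that extend in this way. After a perturbation and a conjugation we may take the map to be unital, so it suffices to test the inclusion in $C^*_u(\cS^t)$. Completely positive maps from $\cS^t$ to matrix algebras extend to $M_n$, so this is the criterion quoted above.
\end{proof}

We now describe the building blocks. Let $d=(d_1,\dots,d_r)$ be nonnegative integers, and let $V_d$ have orthonormal basis $e_{i,p}$, where $1\le i\le r$ and $0\le p\le d_i$. Put
\[
\nu_i(z)=\sum_{p}z^pe_{i,p},\qquad U(z)=\spn\{\nu_i(z):1\le i\le r\},\qquad U(\infty)=\spn\{e_{i,d_i}:1\le i\le r\}.
\]
Let $\cT_d=\spn\{B(U(z)):z\in\T\}$. It consists of the matrices whose entry at $((i,p),(j,q))$ depends only on $i$, $j$ and $p-q$. A \emph{Toeplitz system of type $d$} is a quantum graph congruent to $\cT_d$, and its \emph{fibres} are the images of the spaces $U(z)$, $z\in\T$. If $d=0$ it is a full matrix algebra and has one fibre. Otherwise any two fibres meet in the \emph{vertex} $\spn\{e_{i,0}:d_i=0\}$.

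\begin{lemma}\label{lem:toep}
\begin{enumerate}
\item $\dim\cT_d=r^2+2r\sum d_i$.
\item $X(\cT_d)$ is the union of the fibres, and each clique lies in a fibre. If $d\neq0$, then away from the vertex $X(\cT_d)$ is a real analytic manifold of dimension $2r+1$.
\item $\cT_d$ is congruent to $\spn\{B(U(t)):t\in\R\}$, whose fibres are the $U(t)$ with $t\in\R\cup\{\infty\}$. The congruence can be chosen to take any given fibre to $U(\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $(i,j)$ block has $d_i+d_j+1$ diagonals.

(2) Let $\alpha$ and $\beta$ delete the last, respectively the first, coordinate of each block. Then $\cT_d=\{P:\alpha P\alpha^*=\beta P\beta^*\}$ and $U(z)=\ker(\beta-z\alpha)$. So $x\in X(\cT_d)$ if and only if $\beta x=z\alpha x$ for some $z\in\T$. Off the vertex $\alpha x\ne0$, and $z$ is a ratio of two coordinates of $x$, which gives the last claim. If such an $x$ lies in a clique with $y$, then $(\alpha y)(\alpha x)^*=(\beta y)(\beta x)^*$, so $y\in U(z)$.

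(3) A M\"obius map $\phi(z)=(az+b)/(cz+e)$ acts invertibly on polynomials of degree at most $d_i$ by $f\mapsto(cz+e)^{d_i}f\circ\phi$. The direct sum of the transposes takes $U(z)$ to $U(\phi(z))$. Choose $\phi$ taking $\T$ to $\R\cup\{\infty\}$ and the given point to $\infty$.
\end{proof}

A \emph{quadric} is a quantum graph $\cQ_B=\{P:\tr(BP)=0\}$, where $B=B^*$ is indefinite and has rank at least three. (Rank two gives the Toeplitz system of type $(1,0,\dots,0)$.) It is \emph{Lorentzian} if $B$ or $-B$ has only one positive eigenvalue. The cliques of $\cQ_B$ are the totally isotropic subspaces of $B$, so they have codimension at least two. Quadrics have order one: if $P\in\cQ_B$ is positive of rank at least two, then $\cQ_B\cap B(\operatorname{ran}P)$ has dimension at least three, so $P$ is not extreme.

Finally, let $V=V_1+V_2$, let $\cS_i$ be a quantum graph on $V_i$, and suppose that $V_1\cap V_2$ is a clique of both. The \emph{clique sum} is the quantum graph $\cS_1\vee\cS_2=\cS_1+\cS_2$ on $V$. Since $B(V_1)\cap B(V_2)=B(V_1\cap V_2)$, each $\cS_i$ is a face of it. If a functional $f_i$ vanishes on $V_i$ for $i=1,2$, then $f_1(x)\overline{f_2(x)}=0$ for $x\in X(\cS_1\vee\cS_2)$. Hence $X(\cS_1\vee\cS_2)=X(\cS_1)\cup X(\cS_2)$. An \emph{iterated clique sum} is a system $(\cdots(\cS_1\vee\cS_2)\vee\cdots)\vee\cS_m$. Its \emph{summands} $\cS_j$ are faces, and each clique lies in the space $V_j$ of one of them. The next lemma finds a leaf away from a given subspace.

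\begin{lemma}\label{lem:leaf}
Let $\cS$ be an iterated clique sum and let $W$ be a subspace of some $V_j$. Then either $\cS$ is one of its summands, or $\cS=\cS_i\vee\cR$ for a summand $\cS_i$ and a quantum graph $\cR$ on a proper subspace of $V$ containing $W$.
\end{lemma}

\begin{proof}
We use induction on $m$. Write $\cS=\cS_0\vee\cS_m$ with $\cS_0$ on $V_0$, and let $C=V_0\cap V_m$. If $V_m=V$, then $\cS=\cS_m$. If $V_0=V$, then $\cS=\cS_0$, the clique $V_m$ lies in an earlier $V_j$, and induction applies. So assume that both are proper. If $W\subseteq V_0$, take $\cR=\cS_0$. Otherwise $W\subseteq V_m$, and we apply the induction hypothesis to $\cS_0$ and $C$. If $\cS_0$ is a summand, take $\cR=\cS_m$. If not, $\cS_0=\cS_i\vee\cR_0$ with $\cR_0$ on a space $W_0$ satisfying $C\subseteq W_0\subsetneq V_0$. Then $V_0\cap(W_0+V_m)=W_0$, so $\cR=\cR_0\vee\cS_m$ works.
\end{proof}

\section{Permanence properties}\label{sec:perm}

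From now on we identify C*-nuclearity with a positive solution of Problem \ref{prob:rel}. It passes to blow-ups, as one sees by replacing $\cA$ with $M_k(\cA)$.

\begin{proposition}\label{prop:perm}
C*-nuclearity and the condition $\ord(\cS^{(k)})=1$ each pass to faces. Each also passes to limits $\cS_j\to\cS$ in the Grassmannian of $B(V)$, provided that $\cS$ is a quantum graph.
\end{proposition}

\begin{proof}
The statement on order passes to faces because the positive summands of $P$ have range inside that of $P$. For limits, let $0<P\in\cS^{(k)}$, and choose $P_j\in\cS_j^{(k)}$ converging to $P$. For large $j$, Carath\'eodory's theorem writes $P_j$ as a sum of boundedly many positive rank one elements of $\cS_j^{(k)}$. Passing to a subsequence gives such a sum for $P$. Positive definite elements are dense in the positive cone, so $\ord(\cS^{(k)})=1$.

Let $\cS$ be C*-nuclear and let $\cS_0$ be a face on $W$, with $p$ the projection onto $W$. The annihilator of $\cS_0$ in $B(W)$ is $p\cS^\perp p$. Suppose that $a\in B(W)\otimes\cA$ and that $a+pbp$ is positive definite on $W$, where $b=b^*\in\cS^\perp\otimes B(\cH)$. Then $a+t(1-p)+b>0$ for large $t$. So $a+t(1-p)$ has a positive definite completion over $\cA$, which we compress to $W$.

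Now let the $\cS_j$ be C*-nuclear, and suppose that $a+b\ge3\delta>0$ with $b\in\cS^\perp\otimes B(\cH)$. For large $j$, the element $a-2\delta$ has a positive definite completion over $B(\cH)$ relative to $\cS_j$. So $a+b_j\ge2\delta$ for some $b_j\in\cS_j^\perp\otimes\cA$. Choose $Z_j\in\cS_j$ converging to some $Z>0$. The positive operator $Z_j^{1/2}(a+b_j)Z_j^{1/2}$ has the same partial trace over $V$ as $Z_ja$, so the $b_j$ are bounded. Hence for large $j$ some self-adjoint $b'\in\cS^\perp\otimes\cA$ is within $\delta$ of $b_j$, and $a+b'\ge\delta$.
\end{proof}

We will use one particular limit. For a unit vector $v\in X(\cS)$, let $q$ be the projection onto $V'=v^\perp$, and put
\[
\cS'=q\cS q,\qquad L=\{x\in V:xv^*+vx^*\in\cS\}.
\]
Then $\cS'$ is a quantum graph on $V'$, and $L$ is a real subspace containing $\C v$. The kernel of the compression $\cS\to\cS'$ is
\begin{equation}\label{eq:ker}
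\mathcal N=\C vv^*\oplus\spn\{xv^*+vx^*:x\in qL\},\qquad\text{so}\qquad\dim\cS=\dim\cS'+\dim_\R L-1.
\end{equation}

\begin{corollary}\label{cor:degen}
The quantum graphs $\widehat\cS=\mathcal N\oplus\cS'$ and $\cS'$ inherit each of the properties in Proposition \ref{prop:perm} from $\cS$.
\end{corollary}

\begin{proof}
Let $g_\varepsilon=vv^*+\varepsilon^{-1}q$. Then $g_\varepsilon\mathcal Ng_\varepsilon=\mathcal N$, and $\varepsilon^2g_\varepsilon Pg_\varepsilon\to qPq$ as $\varepsilon\to0$. So $g_\varepsilon\cS g_\varepsilon\to\widehat\cS$, and $\cS'$ is a face of $\widehat\cS$.
\end{proof}

\begin{proposition}\label{prop:sum}
The $\cA$-completion property and C*-nuclearity each pass to clique sums.
\end{proposition}

\begin{proof}
Let $\cS=\cS_1\vee\cS_2$ and $C=V_1\cap V_2$. After a congruence, $V$ is the orthogonal sum of $V_1\ominus C$, $C$ and $V_2\ominus C$. The hypothesis of either Problem \ref{prob:abs} or Problem \ref{prob:rel} passes from $a$ to its compressions to $V_1$ and $V_2$. So these have positive definite completions over $\cA$, say
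\[
\begin{pmatrix}a_1&x\\x^*&c\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}c&y\\y^*&a_2\end{pmatrix}.
\]
The block $c$ is common to both because $C$ is a clique. Put $xc^{-1}y$ in the missing corner. The Schur complement of $c$ in the resulting $3\times3$ matrix is block diagonal and positive definite, so the matrix is positive definite. Its difference from $a$ annihilates $\cS_1+\cS_2$.
\end{proof}

\section{Completions for Toeplitz systems and Lorentzian quadrics}\label{sec:suff}

The first result is a form of the operator Fej\'er--Riesz theorem. We include the usual lurking isometry proof, since we need unequal degrees and coefficients in a C*-algebra.

\begin{theorem}\label{thm:toep}
Toeplitz systems have the $\cA$-completion property for every $\cA$. In particular they are C*-nuclear and have order one.
\end{theorem}

\begin{proof}
Let $a$ be partially positive for $\cT_d$. Then $Q(z)=[\nu_i(z)^*a\,\nu_j(z)]_{i,j}$ is positive definite for each $z\in\T$, so $Q\ge\delta>0$ in $M_r(C(\T,\cA))$. Suppose that $a$ has no positive definite completion. By separation there is a nonzero positive functional $F$ on $B(V_d)\otimes\cA$ which vanishes on $\cT_d^\perp\otimes\cA$ and has $F(a)\le0$. Write
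\[
F(x)=\sum\langle\pi(x_{(i,p),(j,q)})\xi_{j,q},\xi_{i,p}\rangle
\]
for a unital representation $\pi$ of $\cA$. Since $F$ vanishes on $\cT_d^\perp\otimes\cA$, we have $\langle\pi(x)\xi_{j,q},\xi_{i,p}\rangle=\langle\pi(x)\xi_{j,q+1},\xi_{i,p+1}\rangle$ for $x\in\cA$, $p<d_i$ and $q<d_j$. So $\pi(x)\xi_{j,q}\mapsto\pi(x)\xi_{j,q+1}$ defines a partial isometry $w\in\pi(\cA)'$. The unitary
\[
u=\begin{pmatrix}w&1-ww^*\\1-w^*w&-w^*\end{pmatrix}
\]
commutes with $\pi\oplus\pi$, and $u^q(\xi_{j,0}\oplus0)=\xi_{j,q}\oplus0$. Let $\rho$ be the resulting representation of $M_r(C(\T,\cA))$, and let $\xi=(\xi_{j,0}\oplus0)_j$. Then $\xi\neq0$ and $F(a)=\langle\rho(Q)\xi,\xi\rangle\ge\delta\|\xi\|^2$, a contradiction.

An element with a positive definite completion over $B(\cH)$ is partially positive, so the remaining claims follow from Lemmas \ref{lem:order} and \ref{lem:rel}.
\end{proof}

\begin{theorem}\label{thm:lorentz}
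Lorentzian quadrics are C*-nuclear.
\end{theorem}

\begin{proof}
After a congruence and a change of sign, $B=1\oplus(-p)$ on $\C\oplus\C^{n-1}$ with $p$ a projection. Suppose that $a+B\otimes y>0$ for some self-adjoint $y\in B(\cH)$. Choose $\delta>0$ with $a-\delta+B\otimes y>0$, and write $a-\delta=\left(\begin{smallmatrix}\alpha&\beta\\\beta^*&\gamma\end{smallmatrix}\right)$. For self-adjoint $x\le y$ we have $\gamma-p\otimes x\ge\gamma-p\otimes y>0$, so
\[
\Phi(x)=\beta(\gamma-p\otimes x)^{-1}\beta^*-\alpha
\]
is defined. By Schur complements, $-\alpha\le\Phi(x)\le\Phi(y)\le y$. Thus $x_0=-\|y\|$ and $x_{m+1}=\Phi(x_m)$ define a bounded sequence in $\cA$, and
\[
a-\delta+\big(x_{m+1}\oplus(-p\otimes x_m)\big)\ge0
\]
for all $m$. Average over $0\le m<M$, and let $\bar x\in\cA$ be the mean of $x_0,\dots,x_{M-1}$. We get $a+B\otimes\bar x\ge\delta-\|x_M-x_0\|/M$, which is positive for large $M$.
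\end{proof}

\section{Failure of C*-nuclearity for $\Sym_3$, $\cF$ and the other quadrics}\label{sec:fail}

All three cases reduce to the system $\cD=\{P\in M_4:P_{11}=P_{22},\ P_{33}=P_{44}\}$. Its face on $\{x:x_2=x_3\}$ is congruent to the system $\mathcal E\subseteq M_3$ of matrices with constant diagonal. Such systems were studied in \cite{FP}, and for their failure of C*-nuclearity see \cite{Kav}. We give a direct proof.

\begin{lemma}\label{lem:D}
$\mathcal E$ is not C*-nuclear, and hence neither is $\cD$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be free on $g_1,g_2$, let $g_0=e$, and let $\cA=C^*_r(\Gamma)\subseteq B(\ell^2\Gamma)$ with trace $\tau$. Let $w$ be the row $(\lambda(g_0),\lambda(g_1),\lambda(g_2))$ and put $a=3-w^*w$. The completions of $a$ are the operators $h-w^*w$ with $h=\diag(h_0,h_1,h_2)$ self-adjoint and $\sum h_i=9$. If the $h_i$ lie in $\cA$, then the vector $\xi=(\delta_{g_i^{-1}})_i$ satisfies $\langle(h-w^*w)\xi,\xi\rangle=\sum\tau(h_i)-9=0$. So no completion over $\cA$ is positive definite.

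The graph on $\Gamma\times\{0,1\}$ which joins $(y,0)$ to each $(g_iy,1)$ is a $3$-regular tree. Orient it towards an end, so that each vertex has one outgoing edge. Let $h_i$ be multiplication by the function equal to $9/2$ at $y$ if the $i$th edge at $(y,0)$ is outgoing, and to $9/4$ otherwise. Then $\sum h_i=9$. The operator $wh^{-1}w^*$ is multiplication by $x\mapsto\sum_i1/h_i(g_i^{-1}x)=\frac29+\frac29+\frac49=\frac89$. Hence $h-w^*w\ge h/9>0$.
\end{proof}

The next result contains Theorem \ref{thm:D}. We index $M_3$ by $0,1,2$.

\begin{theorem}\label{thm:forbidden}
\begin{enumerate}
\item $\Sym_3$, $\cF$ and the quadrics which are not Lorentzian are not C*-nuclear.
\item If $\cS$ is $\Sym_3$, $\cF$ or any quadric, then $\ord(\cS^{(3)})>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\cS$ be $\Sym_3$ or $\cF$, and let $f_1,f_2$ be the basis of $\C^2$. The vectors $e_2\otimes f_1$ and $e_1\otimes f_2$ lie in $X(\cS^{(2)})$. Compress them away one after the other, as in Corollary \ref{cor:degen}. The result is a system of $2\times2$ block matrices on $\spn\{e_0,e_1\}\oplus\spn\{e_0,e_2\}$. Its diagonal blocks are arbitrary symmetric matrices. Its off-diagonal blocks are unrestricted, because $P_{00},P_{02},P_{10},P_{12}$ are independent on $\cS$. The symmetric $2\times2$ matrices are congruent to the Toeplitz ones, so this system is congruent to $\cD$. By Lemma \ref{lem:D}, $\cS$ is not C*-nuclear.

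A quadric which is not Lorentzian has a face congruent to $\cQ_B$ with $B=\diag(1,-1,1,-1)$. The face of $\cQ_B^{(2)}$ on the span of $e_1\otimes f_1$, $e_2\otimes f_1$, $e_3\otimes f_2$ and $e_4\otimes f_2$ is $\cD$.

(2) Every quadric has a face congruent to $\cQ=\{P\in M_3:P_{00}=P_{11}+P_{22}\}$. Let $\sigma_1,\sigma_2$ be two distinct Pauli matrices, and let $W$ be the column $(\sqrt2,\sigma_1,\sigma_2)$. Then $WW^*$ lies in both $\cF^{(2)}$ and $\cQ^{(2)}$. A rank one summand has the form $ww^*$ with $w=(\sqrt2\xi,\sigma_1\xi,\sigma_2\xi)$. If it lies in $\cF^{(2)}$, then $\xi(\sigma_j\xi)^*=(\sigma_j\xi)\xi^*$ for $j=1,2$. If it lies in $\cQ^{(2)}$, then $2\xi\xi^*=\sum_j(\sigma_j\xi)(\sigma_j\xi)^*$. In either case $\xi$ is a common eigenvector of $\sigma_1$ and $\sigma_2$, which is impossible. So the second blow-ups already have order greater than one.

For $\Sym_3$ we use Choi's theorem \cite{Choi} that there is a nonnegative biquadratic form on $\R^3\times\R^3$ which is not a sum of squares of bilinear forms. Write it as $\sum_{i,j}x_ix_j\langle a_{ij}y,y\rangle$ with $a_{ij}=a_{ji}$ real symmetric. The nonzero cliques of $\Sym_3$ are the lines spanned by real vectors, so $a+\varepsilon$ is partially positive for $\varepsilon>0$. The real part of a positive completion would express the form plus $\varepsilon|x|^2|y|^2$ as a sum of squares. Sums of squares form a closed cone, so this fails for small $\varepsilon$. Now apply Lemma \ref{lem:order}.
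\end{proof}

\begin{remark}\label{rem:sharp}
We have $\ord(\Sym_3^{(2)})=1$. Indeed, a positive $P\in\Sym_3\otimes M_2$ equals its partial transpose. A positive element of $M_3\otimes M_2$ with positive partial transpose is a sum $\sum P_i\otimes Q_i$ with $P_i,Q_i\ge0$ \cite{Wor,HHH}. We may replace each $P_i$ by $(P_i+P_i^t)/2$, which is a sum of real positive rank one matrices.
\end{remark}

\section{The classification}\label{sec:class}

Call $\cS$ \emph{admissible} if either $\ord(\cS^{(3)})=1$, or $\ord(\cS)=1$ and $\cS$ is C*-nuclear. Admissible systems have order one, and admissibility passes to faces and to the systems $\widehat\cS$ and $\cS'$ of Corollary \ref{cor:degen}. A nonzero $v\in X=X(\cS)$ is \emph{smooth} if $X$ is a real analytic submanifold of $V$ near $v$. Since $X$ is invariant under scalars, we may normalize $v$, and the tangent space $T_vX$ contains $\C v$. We keep the notation $q,V',\cS',L$ of Section \ref{sec:perm}.

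\begin{lemma}\label{lem:tangent}
If $\ord(\cS)=1$ and $v$ is smooth, then $L=T_vX$, and $qL\subseteq X(\cS')$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a smooth curve in $X$ with $\gamma(0)=v$ and $\gamma'(0)=x$. Differentiating $\gamma\gamma^*$ shows that $x\in L$. Also $q\gamma(t)/t\to qx$, so $qx\in X(\cS')$. It remains to show that $qL\subseteq T_vX$.

Let $h$ satisfy $\re\langle x,h\rangle=0$ for all $x\in T_vX$, so that in particular $h\perp v$. There is a constant $M$ with
\[
|\re(\langle y,h\rangle\langle v,y\rangle)|\le M\|qy\|^2\qquad(y\in X).
\]
Indeed, by homogeneity we may take $\langle v,y\rangle=1$. If $qy=y-v$ is small, its distance from $T_vX$ is $O(\|qy\|^2)$. Otherwise we use $|\langle y,h\rangle|\le\|h\|\|qy\|$. Since $\ord(\cS)=1$, summing gives $|\re\langle Pv,h\rangle|\le M\tr(qPq)$ for all positive $P\in\cS$.

Given $x\in qL$, choose $Z\in\cS$ with $Z\ge xx^*$. Then $P=vv^*+\varepsilon(xv^*+vx^*)+\varepsilon^2Z$ is a positive element of $\cS$, and the inequality gives $\varepsilon|\re\langle x,h\rangle|=O(\varepsilon^2)$. So $\re\langle x,h\rangle=0$ for every such $h$, and $x\in T_vX$.
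\end{proof}

\begin{lemma}\label{lem:CR}
If $\cS$ is admissible and $v$ is smooth, then $T_vX\cap iT_vX$ has real codimension at most one in $T_vX$.
\end{lemma}

\begin{proof}
We have $T_vX=L$. Suppose that $x_1,x_2\in qL$ are linearly independent over $\R$ modulo $L\cap iL$. If $c_1x_1+c_2x_2\in L$, then $(\im c_1)x_1+(\im c_2)x_2\in L\cap iL$, so $c_1$ and $c_2$ are real. It follows that $v,x_1,x_2$ are linearly independent over $\C$, and that $L\cap(\C x_1+\C x_2)=\R x_1+\R x_2$.

Write the elements of $\widehat\cS\cap B(\spn\{v,x_1,x_2\})$ as matrices in the basis $v,x_1,x_2$. The corner entry is arbitrary, and the rest of the first row is subject only to $P_{0j}=P_{j0}$. The remaining $2\times2$ block ranges independently over $\cS'\cap B(\spn\{x_1,x_2\})$, which contains all symmetric matrices by Lemma \ref{lem:tangent}. So $\widehat\cS$ has a face congruent to $\Sym_3$ or $\cF$. Neither is admissible, by Theorem \ref{thm:forbidden}.
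\end{proof}

\begin{theorem}\label{thm:structure}
Every admissible quantum graph is an iterated clique sum of Toeplitz systems and quadrics.
\end{theorem}

\begin{proof}
We use induction on $n=\dim V$, the case $n=1$ being trivial. The set $X=X(\cS)$ is real algebraic and has positive dimension, so it contains a smooth unit vector $v$ \cite[Section 3.3]{BCR}. Let $O$ be a connected open neighbourhood of $v$ in $X$ which is an analytic submanifold, and let $W$ be its complex span. Put
\[
X'=X(\cS'),\qquad K=qL+iqL\subseteq qW.
\]
By Lemmas \ref{lem:tangent} and \ref{lem:CR}, $qL$ lies in $X'$ and has real codimension at most one in $K$. Every vector of $K$ is therefore a multiple of a vector in $qL$, so $K$ is a clique of $\cS'$.

If $K=V'$, then $\cS'=B(V')$ and $\dim_\R L\ge2n-1$, so $\dim\cS\ge n^2-1$ by \eqref{eq:ker}. Then $\cS$ is $B(V)$ or the annihilator of one indefinite form, and we are done. Assume from now on that $K\ne V'$.

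\medskip
\emph{Step 1: each $x\in X'\setminus K$ has a unique lift $x+\mu(x)v\in X$.}
A positive definite element of $\cS'$ is the compression of a positive element of $\cS$: take any self-adjoint preimage and add a large multiple of $vv^*$. So it is a sum of at most $\dim\cS$ operators $(qy)(qy)^*$ with $y\in X$. Let such elements tend to $xx^*$. Along a subsequence the summands tend to multiples of $xx^*$, not all zero. After rescaling we obtain $y_j\in X$ with $qy_j\to x$. Put $\mu_j=\langle y_j,v\rangle$. If $|\mu_j|\to\infty$, then $v+qy_j/\mu_j$ tends to $v$ within $X$, so a nonzero multiple of $x$ lies in $T_vX$. This contradicts $x\notin K$. Hence a subsequence of $(y_j)$ converges to a lift.

Let $f$ be a linear functional on $V$ vanishing on $\C v+K$. By \eqref{eq:ker}, the formula $\Lambda_f(qPq)=f(Pv)$, for $P\in\cS$, defines a linear functional on $\cS'$. Extend it linearly to $B(V')$. If $x+cv$ and $y+c'v$ lie in a common clique of $\cS$, with $x,y\in V'$, then
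\begin{equation}\label{eq:lift}
\Lambda_f(xy^*)=f(x)\overline{c'}.\qquad\text{In particular,}\qquad\Lambda_f(xx^*)=f(x)\overline{\mu(x)}.
\end{equation}
So the lift is unique, and near each point of $X'\setminus K$ the function $\mu$ is the restriction of a real analytic function on $V'$.

\medskip
\emph{Step 2: choice of a leaf.}
By induction, $\cS'$ is an iterated clique sum of Toeplitz systems and quadrics. The set $qO\subseteq X'$ is covered by the spaces of the finitely many summands. As $O$ is a connected analytic manifold, one of these spaces contains $qO$, and hence $qW$. By Lemma \ref{lem:leaf} we can write $\cS'=\cS'_1\vee\cR'$, where $\cS_1'$ is a Toeplitz system or quadric on a space $V_1'$, and $\cR'$ is a quantum graph on a space $V_2'\neq V'$, in such a way that
\[
\text{(i) }\ qW\subseteq V_2'\qquad\text{or}\qquad\text{(ii) }\ V_1'=V'\text{ and }V_2'=K.
\]
Case (ii) is the case in which $\cS'$ is a single summand, and there $\cR'=B(K)$. In both cases $K\subseteq V_2'$. Let
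\[
Y=X'\setminus V_2'=X(\cS_1')\setminus V_2'.
\]
This set is open in $X'$. It is dense in $X(\cS'_1)$, because $V_1'\cap V_2'$ is a clique of $\cS_1'$ different from $V_1'$. By Step 1, the part of $X$ lying over $Y$ is the graph of $\mu$.

\medskip
\emph{Step 3: if $\cS_1'$ is Toeplitz and $U\not\subseteq V_2'$ is a fibre, then $\mu$ agrees on $U\setminus V_2'$ with a linear functional on $U$.}
Let $x\in U\setminus V_2'$, and if the type is not $0$, let $x$ lie off the vertex. By Lemma \ref{lem:toep}, $Y$ is a manifold near $x$, and $U$ has real codimension at most one in $T=T_xY$. So $U=T\cap iT$. The point $x+\mu(x)v$ is then a smooth point of $X$, with tangent space $\{h+d\mu(h)v:h\in T\}$. Lemma \ref{lem:CR}, applied at this point, shows that $d\mu$ is complex linear on a complex subspace of $T$ of real codimension at most one. That subspace must be $U$. Thus $\mu$ is holomorphic on a dense connected open subset of $U$.

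Choose $f$ as in Step 1 with $f|_U\ne0$. The functions $\mu(x)\overline{f(y)}$ and $\overline{\Lambda_f(yx^*)}$ are holomorphic in $x$ and antiholomorphic in $y\in U$. They agree for $y=x$ by \eqref{eq:lift}, so they agree identically. Fixing $y$ with $f(y)=1$ shows that $\mu$ is linear. Since $X$ is closed, the graph of this linear functional is a clique of $\cS$.

\medskip
\emph{Step 4: either $\cS$ is Toeplitz, or $\mu$ agrees on $Y$ with a linear functional $m$ on $V_1'$.}
If $\cS_1'=B(V_1')$, this is Step 3.

Suppose that $\cS_1'=\cQ_B$ is a quadric, and write $\ell(x,y)=\langle Bx,y\rangle$. The clique $K\cap V_1'$ has codimension at least two in $V_1'$. So there are $f_1,f_2$ as in Step 1 which are independent on $V_1'$. Put $\lambda_i(x,y)=\Lambda_{f_i}(xy^*)$. By \eqref{eq:lift}, $f_2(x)\lambda_1(x,x)-f_1(x)\lambda_2(x,x)$ vanishes on $Y$, which contains an open piece of the real hypersurface $\ell(x,x)=0$. The polynomial $\ell$ is irreducible, so comparing degrees gives
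\[
f_2(x)\lambda_1(x,y)-f_1(x)\lambda_2(x,y)=h(x)\ell(x,y)\qquad(x,y\in V_1')
\]
for a linear functional $h$. Since $B$ has rank at least three, $\ker f_1\cap\ker f_2\cap V_1'$ is not contained in $\ker B$, and so $h$ vanishes on it. Write $h=c_1f_2-c_2f_1$. Then $f_2\cdot(\lambda_1-c_1\ell)=f_1\cdot(\lambda_2-c_2\ell)$, whence $(\lambda_1-c_1\ell)(x,y)=f_1(x)\overline{m(y)}$ for a linear functional $m$. By \eqref{eq:lift}, $\mu=m$ at the points of $Y$ where $f_1\ne0$, and these are dense in $Y$.

Suppose finally that $\cS_1'$ is Toeplitz of type $d\ne0$. Use the coordinates of Lemma \ref{lem:toep}(3), chosen so that the clique $V_1'\cap V_2'$ lies in $U(\infty)$. By Step 3, for each $t\in\R$ there are scalars $m_j(t)$ such that the vectors
\[
\tilde\nu_j(t)=\nu_j(t)+m_j(t)v\qquad(1\le j\le r)
\]
span a clique $\widetilde U(t)$ of $\cS$. By \eqref{eq:lift}, $f(\nu_i(t))\overline{m_j(t)}=\Lambda_f(\nu_i(t)\nu_j(t)^*)$ is a polynomial in $t$ of degree at most $d_i+d_j$. Fix $i$ with $d_i\ge1$. The coordinate functionals of $e_{i,0}$ and $e_{i,d_i-1}$ vanish on $U(\infty)\supseteq K\cap V_1'$, so each extends to a functional $f$ as in Step 1. The first shows that $m_j$ is a polynomial, and the second that $\deg m_j\le d_j+1$. If $\deg m_j\le d_j$ for all $j$, then $m_j(t)=m(\nu_j(t))$ for a linear functional $m$, and $\mu=m$ on $Y$ by continuity.

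Otherwise, let $c_j$ be the coefficient of $t^{d_j+1}$ in $m_j$, and choose $k$ with $d_k$ minimal subject to $c_k\ne0$. Put
\[
\eta_k=\tilde\nu_k,\qquad\eta_j=\tilde\nu_j-\frac{c_j}{c_k}\,t^{d_j-d_k}\,\tilde\nu_k\quad(j\ne k).
\]
These vector polynomials form a basis of $\widetilde U(t)$ for each $t$. We have $\deg\eta_j\le d_j$ for $j\ne k$, while $\eta_k$ has degree $d_k+1$ and leading coefficient $c_kv$. Their coefficients span $\C v\oplus V_1'$, so by counting they form a basis of it. Hence the spaces $B(\widetilde U(t))$ span a Toeplitz system $\widetilde\cS\subseteq\cS$ on $\C v\oplus V_1'$, whose type is $d$ with $d_k$ increased by one.

As $t\to\infty$ we have $\eta_k(t)/(c_kt^{d_k+1})\to v$. So for large $t$ the set $O$ contains a nonempty open subset of $\widetilde U(t)$. Therefore $V_1'\subseteq qW$. Since $V_1'\not\subseteq V_2'$, this excludes case (i), and so $\cS'=\cS_1'$. Moreover $O$ contains a point lying over a point of $Y$ off the vertex, and near such a point $X$ has dimension $2r+1$. Thus $\dim_\R L=\dim O=2r+1$. By \eqref{eq:ker} and Lemma \ref{lem:toep}(1),
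\[
\dim\cS=\dim\cS'+2r=\dim\widetilde\cS.
\]
Hence $\cS=\widetilde\cS$ is Toeplitz.

\medskip
\emph{Step 5: splitting off the leaf.}
We may now assume that $\mu=m$ on $Y$. Let $g(x)=x+m(x)v$ for $x\in V_1'$, and put
\[
V_1=gV_1',\qquad\cS_1=g\cS_1'g^*,\qquad V_2=\C v\oplus V_2',\qquad\cR=\cS\cap B(V_2).
\]
Since $Y$ is dense in $X(\cS_1')$, we have $X(\cS_1)\subseteq X$. As $\cS_1$ has order one, $\cS_1\subseteq\cS$. Each $y\in X$ has $qy\in Y$ or $qy\in V_2'$, so $y\in X(\cS_1)$ or $y\in V_2$. Because $\ord(\cS)=1$, every positive element of $\cS$ is therefore a sum $P_1+P_2$ of positive elements of $\cS_1$ and $\cR$. In particular $\cS=\cS_1+\cR$.

The space $C=V_1\cap V_2=g(V_1'\cap V_2')$ is a clique of $\cS_1$, and hence of $\cR$. If $P_1+P_2>0$, then $V_1+\operatorname{ran}P_2=V$, so $C+\operatorname{ran}P_2=V_2$. Adding the projection onto $C$ to $P_2$ shows that $\cR$ is a quantum graph on $V_2$. Thus $\cS=\cR\vee\cS_1$, where $\cR$ is a face of $\cS$ on a proper subspace. The induction hypothesis applies to $\cR$, and the proof is complete.
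\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Theorem \ref{thm:toep} and Proposition \ref{prop:sum} give (4)$\Rightarrow$(1), and Lemma \ref{lem:order} gives (1)$\Rightarrow$(3)$\Rightarrow$(2). If (2) holds, then $\ord(\cS^{(3)})=1$, so Theorem \ref{thm:structure} applies. The summands are faces of $\cS$, so none of them is a quadric, by Proposition \ref{prop:perm} and Theorem \ref{thm:forbidden}(2). This gives (4). By Remark \ref{rem:sharp} and Theorem \ref{thm:forbidden}(2), $\Sym_3$ has the $M_2$-completion property but not the $M_3$-completion property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Toeplitz systems and Lorentzian quadrics have order one and are C*-nuclear, by Section \ref{sec:prelim} and Theorems \ref{thm:toep} and \ref{thm:lorentz}. Lemma \ref{lem:order} and Proposition \ref{prop:sum} then give one direction. Conversely, a C*-nuclear quantum graph with the scalar completion property is admissible. The summands given by Theorem \ref{thm:structure} are C*-nuclear, so each quadric among them is Lorentzian by Theorem \ref{thm:forbidden}(1).
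\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\nu:\Omega\to\C^n$ have a basis of $E$ as its coordinates, and let $\cS$ be the quantum graph spanned by the matrices $\nu(\omega)\nu(\omega)^*$. For self-adjoint $a\in M_n\otimes M_3$, the function $(\nu\otimes1)^*a(\nu\otimes1)$ determines $a$ modulo $\cS^\perp\otimes M_3$. The hypothesis says that $a$ has a positive semidefinite completion whenever this function is positive definite. By separation, the positive cone of $\cS^{(3)}$ equals the closed cone of sums of matrices $ww^*$ with $w=\nu(\omega)\otimes\xi$. So $\ord(\cS^{(3)})=1$, and every vector of $X(\cS^{(3)})$ has this product form. Hence the nonzero cliques of $\cS$ are exactly the lines $\C\nu(\omega)$.

If $\cS$ were a clique sum over two proper subspaces, functionals vanishing on them would give two nonzero functions in $E$ with product zero. So by Theorem \ref{thm:A}, $\cS$ is a single Toeplitz system, and its fibres are lines. After a change of basis, $\nu(\omega)=h(\omega)(1,\zeta(\omega),\dots,\zeta(\omega)^{n-1})$ with $h(\omega)\ne0$ and $\zeta(\omega)\in\T$. Every fibre occurs, so $\zeta$ is onto.
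\end{proof}

\end{document}
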